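\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newcommand{\E}{\mathbf{E}}
\newcommand{\fval}{\mathrm{FracVal}}
\newcommand{\opt}{\mathrm{Opt}}
\newcommand{\alg}{\mathrm{Alg}}

\title{Tight Bounds for Pricing Intervals and Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller has at least $B$ copies of each edge of a tree and sells paths to buyers who arrive online, with valuations drawn from known independent distributions. Let $L$ bound the length of a desired path and $H$ the ratio between nonzero values. Chawla, Miller and Teng gave static, anonymous bundle pricings with competitive ratio $O(\log L/\log\log L)$ on a line and $O(\log H)$ on a tree.

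We determine the optimal ratio on trees, up to absolute constants, for every $B$. In terms of $L$ it is $L^{2/3}$ for $B=1$, $\log L/\log\log\log L$ for $B=2$, and $\phi(\frac{\log L}{B})$ for $B\ge3$, where $\phi(z)=1+z/\log(2+z)$. In terms of $H$ it is $\log H/\log\log\log H$ for $B=1$ and $\phi(\frac{\log H}{B})$ for $B\ge2$. The upper bounds are attained by static, anonymous bundle pricings, and allow unequal supplies and buyers who choose among many paths. The lower bounds hold for all online algorithms, even with single-minded buyers. They also close the remaining gap in the tradeoff between supply and competitive ratio on a line.
\end{abstract}

\section{Introduction}

A seller holds a limited stock of items, and buyers come one after another asking for bundles of them. The seller knows the distribution of each buyer's valuation, must serve or refuse each buyer on the spot, and wants the total value served to be close to the optimum in hindsight. How much welfare is lost by deciding online? Is any more lost by committing to one price list in advance?

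Chawla, Miller and Teng \cite{CMT} studied these questions for \emph{interval preferences}, where the items are time slots on a line, and for \emph{path preferences}, where they are the links of a tree network. Let $L$ be the largest length of a desired path, $H$ the ratio of the largest to the smallest nonzero value, and $B$ the smallest supply of an item. Their main theorem is a static, anonymous bundle pricing for intervals with competitive ratio $O(\log L/\log\log L)$. With larger supply their ratio becomes $O(\phi(\frac{\log L}{B}))$, where
\[
\phi(z)=1+\frac{z}{\log(2+z)}.
\]
For trees they proved an upper bound of $O(\log H)$, for single-minded buyers, and a lower bound of $\Omega(\sqrt{L/\log L})$. The lower bound seems to rule out extending the interval theorem to trees. It relies, however, on each edge having only one copy.

\medskip
\noindent\parbox{\textwidth}{\bf With three copies of each edge, the interval guarantee holds on every tree. With one or two copies it fails. For every supply, a static, anonymous bundle pricing attains the optimal competitive ratio up to a constant factor.}

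\subsection{Our results}

We let a buyer assign arbitrary values to the paths of the tree, so our model contains both preference classes of \cite{CMT}. Logarithms are to base 2, $L$ and $H$ are sufficiently large, and all hidden constants are absolute.

\begin{theorem}\label{thm:L}
For path preferences with lengths at most $L$ and at least $B$ copies of each edge, the optimal competitive ratio is
\[
\Theta\big(L^{2/3}\big)\ \text{ if }B=1,\qquad
\Theta\Big(\frac{\log L}{\log\log\log L}\Big)\ \text{ if }B=2,\qquad
\Theta\Big(\phi\Big(\frac{\log L}{B}\Big)\Big)\ \text{ if }B\ge3.
\]
The upper bounds are attained by static, anonymous bundle pricings. The lower bounds hold for all randomized online algorithms, with single-minded buyers and a known arrival order.
\end{theorem}

In terms of values, the ratio for $B=1$ was known to lie between $\log H/\log\log H$ and $\log H$. It turns out to be neither.

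\begin{theorem}\label{thm:H}
For path preferences with value ratio at most $H$ and at least $B$ copies of each edge, the optimal competitive ratio is
\[
\Theta\Big(\frac{\log H}{\log\log\log H}\Big)\ \text{ if }B=1,\qquad
\Theta\Big(\phi\Big(\frac{\log H}{B}\Big)\Big)\ \text{ if }B\ge2,
\]
in the same sense as in Theorem~\ref{thm:L}.
\end{theorem}

The last case of each theorem is hard already on a line. The lower bound known there was $\Omega(\frac{\log L}{B\log\log L})$ \cite{IW,CMT}, which falls short of the upper bound by an unbounded factor when, for example, $B\approx\log L/\log\log L$.

\begin{theorem}\label{thm:line}
For every $B\ge1$ there is an instance with interval preferences, $B$ copies of each item, lengths at most $L$ and $H\le L$, on which every online algorithm has ratio $\Omega(\phi(\frac{\log L}{B}))$.
\end{theorem}

The table compares these results with the best earlier bounds for trees that we know of, omitting constants.

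\begin{center}\small
\begin{tabular}{llll}
\toprule
Supply & Earlier lower bound \cite{IW,CMT} & Earlier upper bound & This paper (tight)\\
\midrule
$B=1$ & $\sqrt{L/\log L}$ & $L$ \cite{DFKL} & $L^{2/3}$\\
$B=2$ & $\log L/\log\log L$ & $\sqrt L$ \cite{FPT25} & $\log L/\log\log\log L$\\
$B\ge3$ & $\log L/(B\log\log L)$ & $L^{1/B}$ \cite{FPT25} & $\phi((\log L)/B)$\\
\midrule
$B=1$ & $\log H/\log\log H$ & $\log H$ \cite{CMT} & $\log H/\log\log\log H$\\
$B\ge2$ & $\log H/(B\log\log H)$ & $1+(\log H)/B$ \cite{CMT} & $\phi((\log H)/B)$\\
\bottomrule
\end{tabular}
\end{center}

Section~\ref{sec:ub} proves the upper bounds and Section~\ref{sec:lb} the lower bounds. Three proofs are postponed to Section~\ref{sec:def}.

\subsection{Related work and our techniques}

As in \cite{CMT}, we pass from a fractional allocation to a more structured one, and price the latter by the revenue and utility argument of Feldman, Gravin and Lucier \cite{FGL}. We ask for little structure: each path is assigned particular copies of its edges, and shares copies with only a constant amount of fractional weight. Our bundles may therefore overlap, as they do in the tree mechanism of \cite{CMT}, but they are not organized into layers.

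The first tool is a random reservation scheme. If every path meets weight at most $\Lambda$, it reduces this to a constant while losing a factor $O(\Lambda^{2/3})$ in value. The second tool is the heavy path decomposition \cite{ST}. A path enters every heavy path but one from the top, a fact also exploited in online tree augmentation \cite{NUW}. This splits the problem into an interval problem and a problem of logarithmic depth, to which reservation applies. With two copies of each edge the two problems can be kept apart, and with one copy they interfere. One further copy reduces bounded lengths to bounded values.

We take four ingredients from \cite{CMT}: splitting paths into arms, layering intervals, discarding requests of low value relative to their edges, and treating heavily and lightly loaded scales separately. Random blocking of tree edges appears in worst-case call control \cite{AGLR}. Our hard instances present small requests before large ones, as do those of \cite{IW,CMT}; see \cite{RS} for a general account of this principle. The instances on trees exploit the fact that a path needs \emph{both} of its ends to be free.

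\paragraph{Discussion and open questions.}
Our ratios become constant once $B\ge\log L$. This constant cannot be made $1+o(1)$ with menus of the kind used here. For $L=1$ they price individual copies, and Huang \cite{Huang} shows that such prices cannot guarantee more than a $2\sqrt2-2$ fraction of the optimum at any supply. We do not determine the joint dependence on $L$ and $H$ when $B\le2$, and we do not treat adversaries who see all valuations before choosing the order.

\paragraph{Other related work.}
The bounds quoted from \cite{DFKL,FPT25} hold for arbitrary bundles of size $L$, the latter for single-minded buyers. For arbitrary bundles and $B=1$ there is a lower bound of $\Omega(L/\log L)$ \cite{FPT26}, so trees are polynomially easier. G\"obel et al.\ \cite{GHKSV} give online algorithms for conflict graphs of bounded inductive independence. These cover unit-capacity trees, with ratio logarithmic in the number of buyers. Chawla et al.\ \cite{CDH} obtain near-optimal item prices for jobs with time windows when the supply is polynomial in $L$.

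\section{Model and definitions}

The items are the edges of a rooted tree. Edge $e$ has $B_e\ge B$ labelled copies. Buyer $i$ draws a valuation $v_i$ independently from a known distribution of finite support, and $q_{v_i}$ denotes its probability. Her value for a set of edges is her largest value for a path contained in it. An adversary chooses the arrival order without seeing the valuations of buyers who have not yet arrived. We write $\opt$ for the expected optimal welfare in hindsight. The competitive ratio is $\opt$ divided by the expected welfare obtained.

\paragraph{Jobs.}
Following \cite{CMT}, a \emph{job} $j$ is a triple $(i,v_i,P_j)$, where $P_j$ is a path that $v_i$ values strictly above all its proper subpaths. Its value is $v_j=v_i(P_j)$, and $J_{v_i}$ is the set of jobs of buyer $i$ with valuation $v_i$. The parameters $L$ and $H$ refer to the lengths and values of jobs. The \emph{peak} of a job is the highest vertex of its path. The path descends from the peak on at most two \emph{sides}.

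\paragraph{Bundle pricings.}
A static, anonymous bundle pricing is a list of sets of copies, each with a price, fixed before any buyer arrives. A bundle is available while none of its copies is sold. Each buyer purchases a utility-maximizing collection of disjoint available bundles, breaking ties arbitrarily.

\paragraph{A fractional relaxation.}
A fractional allocation gives each job a \emph{weight} $x_j\ge0$. Jobs of weight zero are ignored. The \emph{load} of an edge is the total weight of the jobs that use it. The allocation is \emph{feasible} if each edge $e$ has load at most $B_e$ and
\begin{equation}\label{eq:demand}
\sum_{j\in J_{v_i}}x_j\le q_{v_i}\qquad\text{for all $i$ and $v_i$}.
\end{equation}
In particular $x_j\le1$. Let $\fval(x)=\sum_jv_jx_j$. The probabilities with which the hindsight optimum serves the jobs form a feasible allocation, so the best feasible $x$ has $\fval(x)\ge\opt$.

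\section{Bundle Pricing for Path Preferences}\label{sec:ub}

We first reduce pricing to a combinatorial problem and develop the reservation scheme. We then solve that problem for allocations of bounded total weight, and deduce the bounds in terms of $H$ and $L$.

\subsection{Thin allocations}

\begin{definition}
A \emph{placement} gives each job $j$ a set $S_j$ consisting of one copy of each edge of $P_j$. Write $j\sim k$ if $S_j\cap S_k\ne\emptyset$. The \emph{conflict} of $j$ under an allocation $y$ is $\sum_{k\sim j}y_k$. We say that $x$ can be \emph{thinned at loss $\alpha$} if some $y\le x$ with $\fval(y)\ge\fval(x)/\alpha$ has a placement in which all its jobs have conflict $O(1)$.
\end{definition}

\begin{lemma}\label{lem:price}
If a feasible $x$ can be thinned at loss $\alpha$, then some static, anonymous bundle pricing has expected welfare $\Omega(\fval(x)/\alpha)$.
\end{lemma}

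The proof is in Section~\ref{sec:def}. When thinning, we may scale $x$ down by a constant. We may also divide the jobs into a constant number of kinds and keep the most valuable kind. Finally, a job's conflict is at most the sum of its conflicts on the parts of any partition of the copies, and it does not grow when weights decrease. So once the jobs are placed on some set of edges with conflict $O(1)$, we may contract those edges and continue.

\subsection{Unfolding a tree}

An \emph{arm} of a job is a descending subpath of its path, and has the weight of the job. Whenever we select arms, each job contributes at most one on each side of its peak.

\begin{lemma}\label{lem:unfold}
Suppose the arms through each edge $e$ weigh at most $b_e$, a positive integer. Then they can be placed in $b_e$ copies of each edge $e$ so that each copy has load at most $2$. Moreover, the copies can be arranged in a rooted forest in which every arm is a descending path, and the parent of a copy of $e$ is a copy of the parent edge of $e$.
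\end{lemma}

\begin{proof}
Process the edges from the leaves upward. At $e$, form one group for each copy of a child edge, consisting of the arms on that copy that continue to $e$, if there are any. Form a singleton group for each arm whose lowest edge is $e$. Every group weighs at most 2. While two groups have total weight at most 2, merge them. If $g\ge2$ groups remain, every pair weighs more than 2, so $g<b_e$. Give each group its own copy of $e$, and make it the parent of the copies from which its arms came.
\end{proof}

We call this placement the \emph{unfolding}. In it, if two arms share a copy, then one contains the top copy of the other. Call a family of arms \emph{rooted} if any two of them that share an edge have the same top edge. In the unfolding of a rooted family, each arm has conflict at most 2.

For a copy $a$, let $t(a)\le2$ be the weight of the arms whose top copy is $a$.

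\begin{lemma}[Reservation]\label{lem:reserve}
Suppose every arm $A$ in an unfolding satisfies $\sum_{a\in A}t(a)\le\Lambda$, where $\Lambda\ge1$. Then there is a set of jobs, carrying an $\Omega(\Lambda^{-2/3})$ fraction of the value, whose arms have conflict $O(1)$ among themselves.
\end{lemma}

\begin{proof}
Let $\ell=\Lambda^{2/3}$ and $p=1/(4\Lambda^{1/3}+8)$. Let $d(a)$ be the sum of $t$ over the proper ancestors of $a$ in the forest. A non-root copy is a \emph{gate} if $\lfloor d/\ell\rfloor$ is larger there than at its parent.

The \emph{key} of an arm is its highest gate other than its top copy. Its \emph{head} is the part above the key, or the whole arm if it has no key. Since $\lfloor d/\ell\rfloor$ is constant on a head, $t$ sums to at most $\ell+2$ there. Add private dummy keys so that every job has exactly two keys.

The \emph{guards} of an arm with top copy $a$ are the gates $g$ at or above $a$ with $d(a)-d(g)\le\Lambda$. An arm has at most $\Lambda/\ell+2=1/(4p)$ guards. No key of a job is a guard of the same job, because its arms lie on different sides of its peak.

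Open each gate and each dummy key independently with probability $p$. Keep a job if both its keys are open and all its guards are closed. This has probability at least $p^2/2$.

Condition on keeping $j$, and suppose an arm $A'$ of a kept job shares a copy with an arm $A$ of $j$. The arms $A'$ that contain the top copy of $A$ weigh at most 2. Any other $A'$ has its top copy on $A$. That copy lies on the head of $A$, since otherwise the open key of $A$ would be a guard of $A'$. The other jobs that share a key with $j$ weigh at most 4, and a job that shares no key with $j$ is kept with conditional probability at most $p^2$. So the expected conflict of $j$ is at most
\[
4+4+2(\ell+2)p^2\le9.
\]
Delete the kept jobs with conflict above 18. By Markov's inequality each job survives with probability at least $p^2/4$, so some outcome retains this fraction of the value.
\end{proof}

Taking the two whole sides of each path as its arms gives $\Lambda\le2L$. With Lemma~\ref{lem:price}, this proves the upper bound of Theorem~\ref{thm:L} for $B=1$.

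\subsection{The bounded weight setting}

\begin{theorem}\label{thm:weight}
Let $x$ be feasible with $\sum_jx_j\le2^K$, where $K$ is at least a sufficiently large constant. Then $x$ can be thinned at loss $O(K/\log\log K)$. If $B\ge2$, it can be thinned at loss $O(K/\log K)$.
\end{theorem}

The proof occupies this subsection. Let $\theta=K^{1/10}$. Call an edge \emph{single} if $B_e=1$. Split the copies of every other edge into two \emph{halves} of size at least $\lfloor B_e/2\rfloor$. Scale $x$ by $1/3$, so that the load of such an edge is at most the size of either half.

\subsubsection*{Step 1: Trunks and branches}

Let $W(u)$ be the weight of the jobs whose peak lies in the subtree of $u$. Each non-leaf vertex picks a child of largest $W$ as its \emph{heavy} child. The other children, and the edges to them, are \emph{light}. The edges to heavy children partition the vertices into descending paths, called \emph{spines}. For a spine $Q$, let $W(Q)$ be the value of $W$ at its top vertex. Passing down a light edge at least halves $W$.

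The \emph{mass} of a vertex $u$ is the weight of the jobs whose peak is $u$ or lies in the subtree of a light child of $u$. The masses on $Q$ sum to $W(Q)$. These quantities stay fixed when jobs are discarded later.

The \emph{trunk} of job $j$ is the intersection of $P_j$ with the spine $Q_j$ through its peak; it may be a single vertex. The rest of $P_j$ consists of at most two \emph{branches}. These are arms on different sides of the peak, each beginning with a light edge. The \emph{span} $\sigma_j$ is the total mass of the trunk's vertices. We have
\begin{equation}\label{eq:span}
W(Q)\le\sigma_j\le W(Q_j)\le 2^K\qquad\text{for every spine $Q$ that a branch of $j$ descends into.}
\end{equation}
Call $j$ \emph{tiny} if $\sigma_j<1$. Any other job is \emph{wide} if $\sigma_j\ge W(Q_j)/\theta$, and \emph{narrow} otherwise. We treat the three kinds separately.

\subsubsection*{Step 2: Tiny jobs}

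List the vertices in preorder, visiting heavy children last. The trunk of $j$ and the light subtrees hanging from it form a contiguous range $R_j$. This range contains $P_j$, and the jobs with peak in it weigh $\sigma_j$. The ranges of all tiny jobs that meet a given tiny $R_j$ are covered by three of them: $R_j$ and the two that reach farthest in each direction. So tiny jobs have conflict at most 3 among themselves in any placement.

\subsubsection*{Step 3: Placing the trunks}

Lay the vertices of a spine $Q$ in order along $[0,W(Q))$, as half-open segments whose lengths are their masses. For $\tau>0$, a vertex is a \emph{$\tau$-marker} if its segment contains a multiple of $\tau$. A subpath of mass at least $\tau$ contains a marker, and one of mass at most $s\tau$ contains at most $s+1$ markers. An \emph{$s$-window} is the set of jobs with span in $[s^i,s^{i+1})$, for an integer $i$.

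\begin{lemma}\label{lem:trunk}
Suppose the trunks through each edge $e$ weigh at most $b_e$, a positive integer. They can be placed in $b_e$ copies of each edge $e$ so that the following hold for every $s\ge2$, counting only conflicts between trunks.
\begin{enumerate}
\item[(i)] For every $\tau>0$, a trunk of span at most $s\tau$ has conflict $O(s)$ with the trunks of span at least $\tau$.
\item[(ii)] The jobs can be divided into \emph{crowded} and \emph{uncrowded} ones, so that the crowded jobs can be thinned at loss $O(s^2)$, and the uncrowded jobs of any one $s$-window have conflict $O(1)$ among themselves.
\end{enumerate}
\end{lemma}

The proof is in Section~\ref{sec:def}.

\subsubsection*{Step 4: Wide jobs}

If the trunk of a wide job contains a single edge, extend the (possibly empty) branch at the lower end of the trunk upward, up to and including the highest single edge of the trunk. Unfold the resulting arms, two at most per job, into the single edges and the second halves.

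What remains of each trunk has no single edge. Place it in the first halves, by restricting the placement that Lemma~\ref{lem:trunk} gives for the whole trunks. By part (i) with $\tau=W(Q)/\theta$, the conflict on the first halves is $O(\theta)$.

We now bound $\sum_{a\in A}t(a)$ for an arm $A$. The top edge of any arm is either light or a single edge of its job's trunk. Let $Q_0,Q_1,\dots$ be the spines that $A$ visits, so that $W(Q_i)\le2^{K-i}$.
\begin{itemize}
\item Each light edge of $A$ contributes at most 2.
\item The edges of each spine $Q$ contribute at most $2(\theta+1)$. Indeed, a wide trunk on $Q$ contains one of at most $\theta+1$ markers. If it contains a single edge, it contains the nearest single edge on one side of that marker, and such an edge has load at most 1.
\item All edges below the top vertex of $Q_{\lceil K\rceil}$ together contribute at most 2. An arm starting there belongs to a job whose peak is in the subtree of that vertex, and these jobs weigh at most 1.
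\end{itemize}
Thus Lemma~\ref{lem:reserve} applies with $\Lambda=O(\theta K)$. Scaling the surviving jobs by $1/\theta$ thins the wide jobs at loss $O(\theta(\theta K)^{2/3})=O(K^{5/6})$.

Wideness was used in bounding $\Lambda$ only for the second item, which disappears when there are no single edges. We record this.

\begin{fact}\label{fact:branch}
If $B\ge2$, the branches of any set of jobs can be placed in the second halves and thinned there at loss $O(K^{2/3})$.
\end{fact}

\subsubsection*{Step 5: Narrow jobs}

Consider the narrow jobs of one $\theta$-window, with spans in $[\theta^i,\theta^{i+1})$. The spines with $W(Q)>\theta^{i+1}$ form a subtree $T'$ that contains the root. Every trunk lies in $T'$, since $W(Q_j)>\theta\sigma_j\ge\theta^{i+1}$. By \eqref{eq:span}, every branch leaves $T'$ with its first edge. Hence no branch shares an edge with a trunk, and the branches form a rooted family. Unfolding them gives conflict $O(1)$. So \emph{within one $\theta$-window, only the trunks of narrow jobs need thinning}. There are $O(K/\log K)$ such windows.

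For general $B$, keep the most valuable $\theta$-window and apply Lemma~\ref{lem:trunk}(ii) to it with $s=(\log K)^{1/3}$. Its crowded jobs are thinned at loss $O((\log K)^{2/3})$. Its uncrowded jobs fall into $O(\log K/\log\log K)$ $s$-windows, and we keep the most valuable one. The total loss is
\[
O\Big(\frac{K}{\log K}\cdot\frac{\log K}{\log\log K}\Big)=O\Big(\frac{K}{\log\log K}\Big).
\]

If $B\ge2$, instead apply Lemma~\ref{lem:trunk}(ii) with $s=\theta$ to all narrow jobs, placing the trunks in the first halves. Among the uncrowded jobs keep the most valuable $\theta$-window, at loss $O(K/\log K)$. For the crowded jobs, thin the trunks and then apply Fact~\ref{fact:branch}, at total loss $O(\theta^2K^{2/3})=O(K^{13/15})$.

\subsubsection*{Putting everything together}

Tiny and wide jobs cost $O(K^{5/6})$. Narrow jobs cost $O(K/\log\log K)$ in general and $O(K/\log K)$ when $B\ge2$. This proves Theorem~\ref{thm:weight}.\qed

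\subsection{Extension to bounded values}

\begin{theorem}\label{thm:values}
A feasible $x$ with values in $[1,H]$ can be thinned at loss $O(\log H/\log\log\log H)$. If $B\ge2$, it can be thinned at loss $O(\phi(\frac{\log H}{B}))$, and this holds for all $H\ge1$.
\end{theorem}

\begin{proof}
\emph{Removing large capacities.} Divide the jobs into $\kappa=\lfloor\log H\rfloor+1$ classes with values in $[2^i,2^{i+1})$, and halve $x$. On an edge with $B_e\ge2\kappa$, give a class of load $w$ its own $\lfloor w\rfloor+1$ copies. This uses at most $B_e/2+\kappa\le B_e$ copies. Unfold each class separately, with whole sides as arms, and retain the placement only on these edges.

Of two conflicting arms, one contains the top copy of the other. So in a class of total weight $X$, the weighted sum of the conflicts is at most $2\cdot2X\cdot2=8X$. The jobs with conflict at most 16 thus carry half the weight of their class, and a quarter of its value. Keep them and contract these edges. All remaining loads are at most $2\kappa$.

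\emph{Cutting the tree.} Let $X$ now be the total remaining weight and let $M=4\kappa H$. Going upward from the leaves, cut off the current subtree of a vertex whenever the jobs with peak in it weigh more than $M$, and call that vertex \emph{special}. There are at most $X/M$ special vertices. Discard the jobs that use the parent edge of a special vertex. Their value is at most $H\cdot2\kappa X/M=X/2$, which is at most half the total.

The remaining jobs with a special peak have a rooted family of arms, so unfolding thins them. Every other remaining job avoids the special vertices, and each component of the tree without those vertices holds weight at most $M$. Apply Theorem~\ref{thm:weight} to each component with $K=O(1+\log H)$. This gives the first claim, and gives loss $O(\phi(\log H))$ when $B\ge2$.

\emph{Large markets.} It remains to treat $B\ge4$. Divide the values into $g=\lfloor B/4\rfloor$ bands of ratio $H^{1/g}$. Give a band with load $w$ on $e$ its own $2+\lfloor w/2\rfloor$ copies of $e$. This uses at most $2g+B_e/2\le B_e$ copies. After halving, each band is feasible for its own copies, of which it has at least two per edge. It can therefore be thinned at loss $O(\phi(\frac{\log H}{g}))=O(\phi(\frac{\log H}{B}))$.
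\end{proof}

With Lemma~\ref{lem:price}, this proves the upper bounds of Theorem~\ref{thm:H}.

\subsection{Extension to bounded lengths}

We now prove the upper bounds of Theorem~\ref{thm:L} for $B\ge2$. The idea is that on any one edge, almost all the useful weight has values within a factor $2L^2$. For a feasible $x$, define
\[
\pi_e=\frac1{LB_e}\sum_{j:\,e\in P_j}v_jx_j,\qquad\text{so that}\qquad\sum_eB_e\pi_e\le\fval(x).
\]
Discard each job $j$ with $v_j<\pi_e/2$ for some $e\in P_j$. This loses at most $\sum_eB_e\pi_e/2\le\fval(x)/2$. Divide the values into bands $[\rho^i,\rho^{i+1})$ with $\rho=2L^2$, and keep the even or the odd bands, whichever are worth more.

At most one kept band meets $[\pi_e/2,L^2\pi_e]$. If there is one, it \emph{owns} $e$. The other remaining jobs through $e$ are \emph{guests} at $e$. Their values exceed $L^2\pi_e$, so they weigh at most $B_e/L$.

Set aside $\lceil B_e/3\rceil$ copies of $e$, and put each guest on a uniformly random one. The expected conflict of a job on all these copies, counting the job itself, is at most $1+L\cdot3/L=4$. By Markov's inequality, in some outcome the jobs with conflict at most 8 carry half the value. Keep these jobs.

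Give the other $\lfloor2B_e/3\rfloor\ge B_e/2$ copies of $e$ to its owner. For each band, halve its weights, contract the edges it does not own, and apply Theorem~\ref{thm:values} with $H=\rho$. Different bands use disjoint copies in this step. Their minimum supply is $\lfloor2B/3\rfloor$, which is 1 for $B=2$ and at least $\max\{2,B/2\}$ for $B\ge3$. Lemma~\ref{lem:price} gives the claimed ratios.\qed

\section{Lower Bounds}\label{sec:lb}

In this section every edge has exactly $B$ copies. Buyer $j$ wants a fixed path. She is independently \emph{active}, with value $v_j$, with probability $x_j$, and has value zero otherwise. We may assume that an algorithm serves only active buyers and gives them exactly their paths. We write $\alg$ for its expected welfare. The first lemma is the usual contention resolution argument for trees (see \cite{CVZ}).

\begin{lemma}\label{lem:prophet}
If all loads under $x$ are at most $B/4$, then $\opt\ge\fval(x)/2$.
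\end{lemma}

\begin{proof}
Serve an active buyer if each of the at most two edges of her path at its peak lies on fewer than $B$ other active paths. By Markov's inequality this has probability at least $1/2$. To check feasibility at an edge $e$, take a served path through $e$ with the lowest peak. Its top edge on the side of $e$ lies on every served path through $e$, so there are at most $B$ such paths.
\end{proof}

\subsection{Lower bound for interval preferences}

\begin{proof}[Proof of Theorem~\ref{thm:line}]
For an integer $\alpha\ge1$, let $q=1/(4\alpha)$, $h=\alpha B$ and $r=q^{-3}$. Take a line of $r^h$ edges. A \emph{$k$-interval} is a block of its partition into consecutive blocks of $r^k$ edges. For $0\le k<h$, each $k$-interval is wanted by one buyer, with value $r^k$ and probability $q$. Buyers arrive in order of increasing $k$. All loads are $qh=B/4$, so $\opt\ge qhr^h/2$.

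For a $k$-interval $C$, let $N_C$ be the largest number of copies of an edge of $C$ allocated to buyers of levels below $k$. Consider a $(k+1)$-interval $P$ made of the $k$-intervals $C_1,\dots,C_r$. Let $X_i$ and $Y_i$ indicate that the buyer of $C_i$ is active and served, respectively. The set $I=\{i:N_{C_i}<N_P\}$ contains every served index, so
\[
\sum_iY_i-q\sum_i(N_P-N_{C_i})\le\sum_{i\in I}(X_i-q).
\]
Now $I$ is either $\{1,\dots,r\}$ or the set of indices at which $N_{C_i}$ is not maximal. Both sets are determined before level $k$ arrives. By the variance bound for each, the right side has expectation at most $2\sqrt{qr}=2q^2r$.

Multiply by $r^k$ and sum over all $k$ and $P$. The terms $r^k(N_P-N_{C_i})$ telescope to at most $Br^h$. Hence
\[
\alg\le(qB+2hq^2)r^h=\tfrac32qBr^h,
\]
and the ratio is at least $\alpha/3$. Lengths and values lie between 1 and $r^h=(4\alpha)^{3\alpha B}$. Take the largest $\alpha$ for which this is at most $L$. If there is none, the claimed bound is a constant and holds trivially.
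\end{proof}

This also proves the last case of the lower bounds in Theorems~\ref{thm:L} and~\ref{thm:H}.

\subsection{Lower bound for one copy and bounded lengths}

Take a complete binary tree of height $D=\lfloor L/2\rfloor$. For each vertex $u$ of height $k\ge1$, create a buyer for each leaf-to-leaf path with peak $u$, with value $2^k$ and probability $4^{-(k-1)}/8$. Buyers arrive vertex by vertex, in order of increasing height. Loads are at most $\frac18\sum_{i\ge0}2^{-i}=\frac14$, so $\opt\ge D2^D/16$.

A vertex is \emph{reachable} from another if no edge between them is sold out. Let $Z_u^-$ and $Z_u$ count the leaves below $u$ that are reachable from $u$ just before and just after its buyers, with $Z_u=1$ at a leaf. Then $Z_u^-$ is the sum of $Z$ over the two children, so $\sum_u(Z_u^--Z_u)\le2^D$, summing over non-leaf vertices.

Write $Z_u^-=z2^k$. The reachable fractions on the two sides of $u$ have mean $z$, so some buyer of $u$ is served with conditional probability at most $z^2$. Serving her earns $2^k$, blocks the other buyers of $u$, and makes $Z_u=0$. Thus for any $\lambda>0$, the value $G_u$ earned at $u$ satisfies
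\[
\E\big[G_u-\lambda(Z_u^--Z_u)\big]\le2^k\max_{z\ge0}z^2(1-\lambda z)\le2^k/\lambda^2.
\]
Summing gives $\alg\le2^D(\lambda+D/\lambda^2)$. With $\lambda=D^{1/3}$ the ratio is $\Omega(L^{2/3})$.\qed

\subsection{Lower bound for one copy and bounded values}\label{sec:gadget}

We nest interval instances inside one another, and give each path two ends that descend into the instances below. For an integer $h\ge2$, set
\[
q=\frac1{100h},\quad r=\Big(\frac{4h^2}{q}\Big)^2,\quad D=2^h,\quad N=\Big(\frac Dq\Big)^2,\quad n=Nr^h,\quad m=n^D.
\]

\paragraph{The tree.}
The tree $T_0$ is one vertex, called a \emph{terminal}. The tree $T_d$ consists of a \emph{backbone} $u_0,u_1,\dots,u_n$, rooted at $u_0$, with a subtree $T_{d-1}$ rooted at each of $u_1,\dots,u_n$. It has $n^d$ terminals. \emph{Position} $i$ comprises the edge $u_{i-1}u_i$, the vertex $u_i$, and the subtree attached there. For $0\le k\le h$, divide the positions into consecutive $k$-intervals of $r^k$ positions. The $N$ intervals with $k=h$ are \emph{segments}. The instance lives on $T_D$.

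\paragraph{The buyers.}
Consider a subtree $T_d$ with $d\ge1$, a level $0\le k<h$, and a $(k+1)$-interval made of $C_1,\dots,C_r$. For each $1<i<r$, create a \emph{group} with one buyer for each path from a terminal of $C_{i-1}$ to a terminal of $C_{i+1}$. These buyers have value $r^kn^{d-1}$ and equal probabilities summing to $q$. They all use every backbone edge of $C_i$.

Subtrees are processed one at a time in order of increasing $d$. Within a subtree the segments come from top to bottom. Within a segment the groups come one at a time, by increasing $k$ and then from top to bottom.

\paragraph{The optimum.}
The buyers of a subtree $T_d$ with an end in a given position have total probability at most $\sum_k2qr^{-k}\le4q$, and their ends are uniform over its terminals. Summing over enclosing subtrees, the buyers that enter a given $T_d$ from outside, or end at a given terminal, have total probability at most $\sum_{i\ge0}4qn^{-i}\le8q$. A subtree's own buyers put load at most $3qh$ on its backbone. All loads are therefore at most $3qh+8q\le1/4$. Each pair $(d,k)$ contributes fractional value $qm(r-2)/r$, so
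\begin{equation}\label{eq:V}
qhDm/2\le\fval(x)\le Dm\qquad\text{and}\qquad\opt\ge qhDm/4.
\end{equation}

\paragraph{The online value.}
For later use we allow \emph{splittings} of the instance, in which each buyer is replaced by consecutive independent buyers with the same path, the same value, and the same total probability.

\begin{lemma}\label{lem:gadget}
On every splitting of this instance, $\alg\le7qm$.
\end{lemma}

We need a standard consequence of Doob's inequality. If $Y_1,\dots,Y_t\in[0,1]$ are revealed in order, and $Y_i$ has conditional mean at most $g_i$ given the past, then
\begin{equation}\label{eq:doob}
\E\Big[\max_{0\le a\le b\le t}\ \sum_{a<i\le b}(Y_i-g_i)\Big]\le2\sqrt t.
\end{equation}
Indeed, the centred partial sums form a martingale with final variance at most $t/4$, so their largest absolute value has mean at most $\sqrt t$.

Fix a subtree $T_d$, and measure values and numbers of terminals in units of $n^{d-1}$. Let $z_i$ be the fraction of the terminals of position $i$ that are reachable from $u_i$ just before this subtree's own buyers begin. For a set $C$ of positions, let $\nu(C)=\sum_{i\in C}z_i$. The next lemma says that an algorithm collects only $O(1)$ of the $h$ levels, however the reachable terminals are arranged. Its proof is in Section~\ref{sec:def}.

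\begin{lemma}\label{lem:segment}
Given the history before a segment $\Sigma$, the expected value earned from its buyers is at most $4q\,\nu(\Sigma)$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:gadget}]
Let $G_b$ be the value earned in the $b$th segment $\Sigma_b$, and let $G=\sum_bG_b$. The middle intervals $C_i$ of the served buyers are disjoint, so $G_b\le r^h$. Let $Z^-=\sum_iz_i$, and let $Z\le Z^-$ count the terminals reachable from $u_0$ after this subtree's buyers.

If $\Sigma_a$ is the first segment in which a buyer is served, all later segments are cut off from $u_0$. Hence
\[
G-4q(Z^--Z)\le r^h+\sum_{b>a}\big(G_b-4q\,\nu(\Sigma_b)\big).
\]
If nobody is served, the left side is zero. By Lemma~\ref{lem:segment} and \eqref{eq:doob}, its expectation is at most $r^h(1+2\sqrt N)\le3n/\sqrt N$. In the original units this is $3qn^d/D$.

Now sum over all $d$ and all $m/n^d$ subtrees $T_d$. The count $Z^-$ of a subtree is the sum of the counts $Z$ of the subtrees attached to its backbone, so the differences telescope to at most $m$. Thus $\alg\le4qm+3qm$.
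\end{proof}

By \eqref{eq:V} the ratio is $\Omega(h2^h)$. Values lie in $[1,m]$, and $\log m=\Theta(h2^h\log h)$. Take the largest $h$ with $m\le H$. Then $\log H=O(h2^h\log h)$ and $h\le\log\log H$, so the ratio is $\Omega(\log H/\log\log\log H)$. This completes the proof of Theorem~\ref{thm:H}.

\subsection{Lower bound for two copies}

Call the preceding instance a \emph{gadget}. We stack so many gadgets that selling out an edge costs more than a whole gadget can earn. The algorithm then effectively has one copy of each edge. Let
\[
\varepsilon=q/D,\qquad\lambda=2Dm/\varepsilon,\qquad R=\lambda/q.
\]
The tree $U_0$ is one vertex, called a \emph{sink}. The tree $U_t$ is a gadget of \emph{generation} $t$ with a subtree $U_{t-1}$ rooted at each terminal, so it has $m^t$ sinks. The instance lives on $U_R$, with $B=2$.

In a gadget of generation $t$, replace each buyer joining terminals $a$ and $b$ by consecutive buyers, one for each path from a sink of the subtree attached at $a$ to a sink of the subtree attached at $b$. They share her probability equally, and each has $m^{t-1}$ times her value. Gadgets are processed one at a time, by increasing generation.

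Higher generations add load at most $\sum_{i\ge0}8qm^{-i}\le16q$ to a gadget edge, so loads stay below $1/2$. Each generation has fractional value at least $qhDm^R/2$. Hence $\opt\ge qhDRm^R/4$.

Fix a gadget of generation $t$ and the history before it. Measure values and numbers of sinks in units of $m^{t-1}$. For a terminal $a$, let $z_a$ be the fraction of the sinks attached at $a$ that are reachable from $a$, and let $Z^-=\sum_az_a$. Let $Z\le Z^-$ count the sinks below the gadget's root that are reachable from it after its buyers, and let $G$ be the value earned from these buyers. We have $G\le2Dm$, since with two copies each $d$ yields at most $2m$.

Call a buyer \emph{good} if both her terminals have $z_a\ge\varepsilon$. Let $G_0$ be the value earned from the other buyers. Only an $\varepsilon$ fraction of the replacements of such a buyer can be served, so $\E[G_0]\le\varepsilon Dm=qm$ by \eqref{eq:V}.

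Let $G_1$ be the value of the good buyers served before two served good buyers first share a gadget edge. This is the welfare of an online algorithm for a splitting of the unit-capacity gadget, so $\E[G_1]\le7qm$ by Lemma~\ref{lem:gadget}.

If two served good buyers do share a gadget edge, that edge is sold out, and it separates one of their terminals from the gadget's root. Then $\lambda(Z^--Z)\ge\lambda\varepsilon\ge G$. So in all cases
\[
G\le\lambda(Z^--Z)+G_0+G_1.
\]
Return to the original units and sum over gadgets. The differences telescope, giving
\[
\alg\le\lambda m^R+8qRm^R=9qRm^R.
\]
The ratio is $\Omega(h2^h)$, and paths have length at most $2RDn=m^{O(1)}$. Choosing the largest $h$ for which this is at most $L$ gives $\Omega(\log L/\log\log\log L)$. This completes the proof of Theorem~\ref{thm:L}.

\section{Deferred proofs}\label{sec:def}

\subsection{Proof of Lemma~\ref{lem:price}}

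Scale the thinned allocation $y$ by a constant so that all conflicts are at most $1/2$. For each of its jobs $j$, offer the bundle $S_j$ at price
\[
p_j=\sum_{k\sim j}y_kv_k.
\]
Since $\sim$ is symmetric, $\sum_jy_jp_j=\sum_ky_kv_k\sum_{j\sim k}y_j\le\fval(y)/2$. Let $a_j$ be the probability that $S_j$ is still available after the last buyer.

If $S_k$ is unavailable at the end, some purchased bundle meets it, and that bundle's price includes the term $y_kv_k$. So the expected revenue is at least $\sum_k(1-a_k)y_kv_k$.

The set of bundles available to buyer $i$ is independent of $v_i$, and contains $S_j$ with probability at least $a_j$. Her utility is at least $(v_j-p_j)^+$ for every $j\in J_{v_i}$ whose bundle is available. By \eqref{eq:demand}, we may average these bounds with coefficients $y_j/q_{v_i}$. Summing over valuations and buyers, the expected total utility is at least
\[
\sum_jy_ja_j(v_j-p_j)^+\ge\sum_ja_jy_jv_j-\sum_jy_jp_j.
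\]
Welfare is revenue plus utility, so it is at least $\fval(y)/2$.\qed

\subsection{Proof of Lemma~\ref{lem:trunk}}

Trunks without edges have no conflicts; declare them uncrowded and ignore them. We divide the other trunks of each spine into \emph{tracks}, as in the layering of \cite{CMT}.

Let $w_e$ be the load of the trunks on $e$. Take an inclusion-minimal subfamily whose load on each $e$ is at least $\min\{1,w_e\}$. Its loads are at most 4. Otherwise, among its trunks through an edge of larger load, choose those reaching highest until their weight first reaches 1, and do the same for those reaching lowest. The chosen trunks weigh less than 4, and any other trunk through that edge could be removed.

Make this subfamily a track, delete it, and repeat. Edge $e$ is used by at most $\lceil w_e\rceil\le b_e$ tracks, and each of them gets its own copy. Conflicts now occur only within a track.

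\emph{Part (i).} Let $I$ be a trunk of span at most $s\tau$. A trunk of span at least $\tau$ that meets $I$ contains either a $\tau$-marker of $I$ or the nearest marker on one side of $I$. These are at most $s+3$ vertices, and in one track the trunks through a vertex weigh at most 8.

\emph{Part (ii).} Fix a track. An edge is \emph{busy} for an $s$-window if the trunks of that window and track put load more than $1/s$ on it. A job is crowded if every edge of its trunk is busy for its window.

For the window $[s^i,s^{i+1})$, use markers with $\tau=s^i$. An uncrowded trunk through a marker contains the nearest non-busy edge on one side of that marker. So the uncrowded trunks of this window and track through a marker weigh at most $2/s$. By the count in part (i), their conflicts are at most $2(s+3)/s\le5$.

Each crowded trunk lies in a maximal run of edges busy for its window. Since the track has load at most 4, each edge lies in at most $4s$ runs, over all windows. Runs are intervals, so they can be coloured with $\lceil4s\rceil$ colours such that runs of one colour are edge-disjoint. In each track keep the crowded jobs of the most valuable colour. Conflicting trunks now belong to the same window, so conflicts are $O(s)$ by part (i). Scaling by $1/s$ gives total loss $O(s^2)$.\qed

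\subsection{Proof of Lemma~\ref{lem:segment}}

Write $z(C)=\nu(C)/|C|$. Let $P$ range over the $(k+1)$-intervals of $\Sigma$ for $0\le k<h$, so that $\sum_P\nu(P)=h\,\nu(\Sigma)$. If $P$ is made of $C_1,\dots,C_r$, let $Y_i$ indicate that a buyer of its $i$th group is served. At most one buyer per group is served, so these groups earn $G_P=r^k\sum_iY_i$. Call $P$ \emph{sparse} if $z(P)\le1/h$, and \emph{dense} otherwise.

\emph{Sparse intervals.} A served buyer needs both her terminals to be reachable, so $\E[Y_i]\le q\,z(C_{i-1})z(C_{i+1})$. Let
\[
\Delta_P=\sum_iz(C_i)^2|C_i|-z(P)^2|P|,
\]
which is nonnegative by convexity. Using $ab\le(a^2+b^2)/2$, a sparse $P$ has
\[
\E[G_P]\le q\sum_iz(C_i)^2|C_i|=q\,z(P)\nu(P)+q\Delta_P\le q\,\nu(P)/h+q\Delta_P.
\]
Over all $P$, the terms $\Delta_P$ telescope to at most $\sum_{i\in\Sigma}z_i^2\le\nu(\Sigma)$. So sparse intervals earn at most $2q\,\nu(\Sigma)$ in expectation.

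\emph{Dense intervals.} For $0\le k\le h$, call position $i$ \emph{$k$-alive} if, once the levels below $k$ of $\Sigma$ have been processed, $u_i$ lies on a path of $r^k$ unsold backbone edges. Let $\nu_k(C)$ be the sum of $z_i$ over the $k$-alive positions of $C$. A $(k+1)$-alive position is $k$-alive, so $\nu_{k+1}\le\nu_k\le\nu$.

A buyer of level $k$ can be served only if her end positions are $k$-alive. Hence $Y_i$ has conditional mean at most $g_i=q\,\nu_k(C_{i-1})/r^k$.

Suppose that $a<b$ are the first and last served groups of $P$. The backbone vertices of $C_a,\dots,C_{b-1}$ lie between two sold edges of $P$, so none of these positions is $(k+1)$-alive. Therefore
\[
G_P-q\big(\nu_k(P)-\nu_{k+1}(P)\big)\le r^k\Big(2+\sum_{a<i<b}(Y_i-g_i)\Big).
\]
If at most one group is served, the same bound holds with an empty sum. By \eqref{eq:doob}, for dense $P$ the right side has expectation at most
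\[
r^k(2+2\sqrt r)\le\frac{4|P|}{\sqrt r}\le\frac{4h\,\nu(P)}{\sqrt r}=\frac{q\,\nu(P)}{h}.
\]
The differences $\nu_k(P)-\nu_{k+1}(P)$ are nonnegative, and over all $P$ they telescope to at most $\nu(\Sigma)$. So dense intervals also earn at most $2q\,\nu(\Sigma)$ in expectation.\qed

\end{document}
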